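\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Threshold Geometric Inhomogeneous\\ Random Graphs Have Logarithmic Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Benjert, Lakis, Lengler and Ravi that threshold Geometric Inhomogeneous Random Graphs (GIRG) have diameter $\Theta(\log n)$. It covers every dimension and the full parameter range of their theorem.

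The known proof reroutes a path along the boundaries of empty regions, and so it must show that these boundaries are connected and that edges cannot jump over them. We need no boundaries. Given two vertices, we map the whole graph onto $O(\log n)$ vertices so that every edge is stretched by at most a constant. The map is read off from a greedily constructed Lipschitz function, and a single integral controls the size of its image.
\end{abstract}

\section{Introduction.}

By the diameter of a graph we mean the largest distance between two vertices of the same component. It governs how many rounds are needed for many global tasks in distributed computing~\cite{peleg}, so it is among the first parameters one wants to know about a network model.

\emph{Geometric Inhomogeneous Random Graphs (GIRG)}~\cite{bkl} combine a power-law degree sequence with an underlying geometry. They generalize Hyperbolic Random Graphs (HRG)~\cite{krioukov}, and experiments show that several graph algorithms behave on them much as they do on real networks~\cite{bf}. We study the threshold version, in which positions and weights determine the edges, exactly as it is set up in~\cite{bllr}.

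\begin{definition}
A continuous random variable $W\ge1$ has a \emph{power law with exponent $\tau$} if $\Prob[W\ge t]=\Theta(t^{1-\tau})$ for $t\ge1$.
\end{definition}

\begin{definition}
Fix $d\in\mathbb N$, $\lambda>0$ and a power law with exponent $\tau>2$. Let $\torus$ be the $d$-dimensional torus of side $L=n^{1/d}$, with the max-norm distance $|x-y|$. The \emph{threshold GIRG (T-GIRG)} is the following graph $G$.
\begin{enumerate}
\item Its vertices are the points of a Poisson process of intensity $\lambda$ on $\torus$.
\item The vertices $x$ carry independent weights $w_x$ with the given power law.
\item Distinct vertices $x,y$ are adjacent exactly when $|x-y|^d\le w_xw_y$.
\end{enumerate}
\end{definition}

We write $\dist$ for the graph distance in $G$. Throughout, $n$ is large and all other parameters are fixed. \emph{With high probability (whp)} means with probability tending to $1$ as $n\to\infty$.

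\medskip\noindent\textbf{Previous works.}
For HRG, which corresponds to $d=1$, polylogarithmic upper bounds and logarithmic lower bounds are due to Kiwi and Mitsche~\cite{km} and Friedrich and Krohmer~\cite{fk}. M\"uller and Staps~\cite{ms} obtained $O(\log n)$ by a planar argument. For general $d$, a polylogarithmic bound appears in~\cite{bkl2}, and Theorem~\ref{thm:main} below was proved by Benjert, Lakis, Lengler and Ravi~\cite{bllr}. We know of no other proof of it. They tessellate position--weight space into boxes and reroute a path around a cluster of empty boxes. This requires an analysis of the cycle space of the box graph, Tim\'ar's theorem on boundary connectivity~\cite{timar}, a delicate lemma on line segments crossing boxes, and a treatment of paths that jump between the holes of the cluster. For small $\lambda$, the crossing arguments are then redone for ``towers'' of boxes.

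Our proof dispenses with these steps. It keeps the dyadic boxes and the Peierls-type count of~\cite{ms,bllr}. From~\cite{bllr} it also takes the idea of exposing light vertices before heavy ones when $\lambda$ is small, and the plan of the lower bound. The new ingredient is the projection along a height function. This function is reminiscent of the surfaces of Lipschitz percolation~\cite{ddghs}, and the way we bound its cost has a precedent in mesh generation: our potential is Ruppert's feature size integral~\cite{ruppert}, whose growth under the insertion of one point was analysed by Sheehy~\cite{sheehy}. Lemma~\ref{lem:size} is also akin to the refinement estimate of Binev, Dahmen and DeVore~\cite{bdd}. We use no result of these papers, only basic properties of Poisson processes.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:high} contains the main argument and applies it to large $\lambda$. Section~\ref{sec:any} applies the same argument to arbitrary $\lambda$ by changing one definition. Section~\ref{sec:lower} gives the lower bound. Together they prove the following.

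\begin{theorem}[\cite{bllr}]\label{thm:main}
For every $d\ge1$, whp the diameter of T-GIRG is
\begin{itemize}
\item $O(\log n)$ if $\tau=3$ and $\lambda$ is a large enough constant;
\item $O(\log n)$ if $2<\tau<3$, for every $\lambda>0$;
\item $\Omega(\log n)$ if $\tau>2$, for every $\lambda>0$.
\end{itemize}
\end{theorem}
\begin{proof}
These are Corollary~\ref{cor:high}, Corollary~\ref{cor:any} and Theorem~\ref{thm:lower}, respectively.
\end{proof}

\section{Upper bound: high density and \texorpdfstring{$\tau\le3$}{tau <= 3}.}\label{sec:high}

It is convenient to measure weights in units of length. Call $\rho_x=w_x^{2/d}\ge1$ the \emph{reach} of $x$, so that $x$ and $y$ are adjacent exactly when $|x-y|\le\sqrt{\rho_x\rho_y}$.

Split $\torus$ into $2^d$ half-open cubes of half its side, and repeat until the side is some $s_0\in(\frac12,1]$. A \emph{cube} always means a member of this hierarchy, which is a $2^d$-ary tree with root $\torus$. The cubes of side $s_0$ are called \emph{cells}. The vertices in a cell form a clique.

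Since $\Prob[\rho_x\ge t]=\Theta(t^{-d(\tau-1)/2})$, there are constants $b>4$ and $c>0$, depending only on $d$ and the weight distribution, with $\Prob[4s\le\rho_x<bs]\ge c\,s^{-d(\tau-1)/2}$ for all $s\ge\frac12$. We call a vertex with reach in $[4s,bs)$ an \emph{$s$-hub}. For any fixed region of volume at least $s^d$,
\begin{equation}\label{eq:void}
\Prob[\text{the region contains no $s$-hub}]\le\exp\bigl(-c\lambda s^{d(3-\tau)/2}\bigr).
\end{equation}
A \emph{hub of a cube} of side $s$ is an $s$-hub lying in that cube. The next lemma collects the geometric facts about hubs that we need.

\begin{lemma}\label{lem:hub}
Let $z$ be a hub of a cube $Q$ of side $s$.
\begin{enumerate}
\item[(a)] Every vertex $x\in Q$ with $\rho_x\ge s/4$ has $\dist(x,z)\le1$.
\item[(b)] If a vertex $y$ with $\rho_y\ge s$ has a neighbor $x\in Q$, then $\dist(y,z)\le2$.
\item[(c)] If $z'$ is a hub of a cube $Q'$ of side $s'\in\{s,2s\}$, and some point of $Q$ is within distance $s'$ of some point of $Q'$, then $\dist(z,z')\le1$.
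\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $|x-z|\le s\le\sqrt{\rho_x\rho_z}$. For (b), we may assume $\rho_x<s/4$ by (a), and then
\[
|y-z|\le\sqrt{\rho_x\rho_y}+s\le\tfrac12\sqrt{s\rho_y}+\sqrt{s\rho_y}\le\sqrt{\rho_z\rho_y}.
\]
For (c), we have $|z-z'|\le s+2s'\le4\sqrt{ss'}\le\sqrt{\rho_z\rho_{z'}}$.
\end{proof}

For large $\lambda$, one should think of a cube as good if it has a hub. So that the argument can be reused in Section~\ref{sec:any}, we list the properties of good cubes on which it relies. Fix one of the side lengths $R=2^js_0$, and call the cubes of side $R$ \emph{base cubes}. For a base cube $Q$, let $Q^*$ be the union of $Q$ and the base cubes touching it.

\begin{definition}[Marking]\label{def:marking}
Let $D\ge1$. An \emph{$(R,D,p)$-marking} is a rule that declares each cube of side at least $R$ to be \emph{good} or \emph{bad}, such that the following hold.
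\begin{enumerate}
\item[(M1)] Every good cube $Q$ has a hub. We fix one and call it $z_Q$.
\item[(M2)] Every vertex $x$ in a good base cube $Q$ has $\dist(x,z_Q)\le D$ or lies in a component of $G$ of diameter at most $D$.
\item[(M3)] Each cube $Q$ is bad with probability at most $p$. Its status depends only on the vertices whose position and reach lie in its \emph{domain}, which is $Q\times[4s,bs)$ if $Q$ has side $s>R$, and $Q^*\times[1,bR)$ if $Q$ is a base cube.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:main}
There is $p_0=p_0(d,b)>0$ with the following property. If for all large $n$ there is an $(R,D,p_0)$-marking, with $R$ and $D$ bounded independently of $n$, then whp $G$ has diameter $O(\log n)$.
\end{proposition}

The proof has two parts. To any two vertices $u,v$ we assign a tree $T(u,v)$ of cubes, and show deterministically that $\dist(u,v)=O(|T(u,v)|)$ if $u$ and $v$ are connected. We then show that whp all these trees have size $O(\log n)$.

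\subsection*{The height function.}

We want to replace every vertex by the hub of a good cube around it. The cubes should be large, so that there are few of them, except near $u$ and $v$. Nearby cubes should have similar sides, so that their hubs are adjacent. We therefore prescribe the sides by a Lipschitz function.

Given $h\colon\torus\to[R/2,L]$, let $s(x)$ be the number of the form $2^jR$, $j\ge-1$, with
\[
s(x)\le h(x)<2s(x).
\]
The \emph{floor} is the set $F=\{x\in\torus: h(x)<R\}$. For $x\notin F$, let $Q(x)$ be the cube of side $s(x)$ that contains $x$. Fix vertices $u,v$ and start with
\[
h(y)=\tfrac12\bigl(R+\min\{|y-u|,|y-v|\}\bigr).
\]
As long as there is a point $x\in\torus\setminus F$ for which $Q(x)$ is bad, choose one and perform a \emph{lowering step}:
\[
h(y)\;\leftarrow\;\min\Bigl\{h(y),\ \tfrac12\bigl(s(x)+|y-x|\bigr)\Bigr\}\qquad\text{for all }y\in\torus .
\]
The function $h$ never increases, remains $\frac12$-Lipschitz and remains at least $R/2$. After a step triggered by a cube $Q$ of side $s$, we have $h<s$ on all of $Q$. Hence no cube triggers two steps, and the process stops. From now on $h,s,F$ and $Q(\cdot)$ refer to the final state. Then $u,v\in F$, and \emph{$Q(x)$ is good for every $x\notin F$}.

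\begin{definition}
The set $T(u,v)$ consists of all cubes $Q$, of any side $s\ge R$, such that $h(y)<2s$ for some $y\in Q$.
\end{definition}

This set is a \emph{rooted subtree}: it contains the root and is closed under taking parents. It contains $Q(x)$ for every $x\notin F$, every base cube that meets $F$, and every cube that triggered a step.

\subsection*{Bounding the distance by $|T(u,v)|$.}

We now project an arbitrary path from $u$ to $v$. A short edge survives the projection because $h$ is Lipschitz. A long edge survives because one of its ends must have a large reach.

\begin{lemma}\label{lem:project}
If $u$ and $v$ lie in the same component, then $\dist(u,v)\le(D+2)\bigl(1+(2R)^d\bigr)\,|T(u,v)|$.
\end{lemma}
\begin{proof}
We may assume that this component has diameter greater than $D$. Choose a representative vertex in every nonempty cell. For a vertex $x$, put
\[
\pi(x)=\begin{cases}\text{the representative of the cell of $x$}&\text{if }x\in F,\\ z_{Q(x)}&\text{if }x\notin F.\end{cases}
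\]
Note that $\dist(x,\pi(x))\le1$ for $x\in F$. A base cube has at most $(2R)^d$ cells, so $\pi$ takes at most $N=(1+(2R)^d)\,|T(u,v)|$ values. We claim that every edge $xy$ of the component satisfies
\begin{equation}\label{eq:stretch}
\dist(\pi(x),\pi(y))\le D+2 .
\end{equation}

\emph{Long edges: $|x-y|\ge\max\{s(x),s(y)\}$.} Say $\rho_x\le\rho_y$. Then $\rho_y\ge|x-y|\ge\max\{s(x),s(y)\}$. It follows that $\dist(y,\pi(y))\le1$, trivially if $y\in F$ and by Lemma~\ref{lem:hub}(a) otherwise. Likewise $\dist(y,\pi(x))\le2$, trivially if $x\in F$ and by Lemma~\ref{lem:hub}(b) otherwise. So $\dist(\pi(x),\pi(y))\le3\le D+2$.

\emph{Short edges: $|x-y|<\max\{s(x),s(y)\}$.} Say $h(x)\le h(y)$. Then $|x-y|<s(y)\le h(y)$, and the Lipschitz property gives $h(y)\le h(x)+h(y)/2$. Thus $h(y)\le2h(x)$ and $s(y)\in\{s(x),2s(x)\}$. If $x\notin F$, then also $y\notin F$, and Lemma~\ref{lem:hub}(c) gives $\dist(\pi(x),\pi(y))\le1$. If $x\in F$, then $s(y)\le R$, so either $y\in F$ or $Q(y)$ is a good base cube. In both cases $\dist(y,\pi(y))\le D$, in the second by (M2). This proves~\eqref{eq:stretch}.

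Apply $\pi$ to the vertices of a path from $u$ to $v$ and erase loops. What remains is a sequence of at most $N$ vertices from $\pi(u)$ to $\pi(v)$, with consecutive ones at graph distance at most $D+2$. As $u,v\in F$, we get $\dist(u,v)\le2+(D+2)(N-1)\le(D+2)N$.
\end{proof}

\subsection*{Bounding $|T(u,v)|$.}

A lowering step may change $h$ far away from the cube that triggered it. Nevertheless, its amortized cost is constant, whatever the size of that cube.

\begin{lemma}\label{lem:size}
There is $A=A(d)$ such that $|T(u,v)|\le A(\log n+t)$, where $t$ is the number of bad cubes in $T(u,v)$.
\end{lemma}
\begin{proof}
We follow the potential $\Phi=\int_\torus h(y)^{-d}\,dy$ through the process. All implicit constants depend only on $d$. Since $R\ge\frac12$, initially
\[
\Phi\le2^{d+1}\int_{|y|\le L/2}\bigl(\tfrac12+|y|\bigr)^{-d}\,dy=O(\log n).
\]
Just before a step at a point $x$ with $s(x)=s$, we have $h(x)<2s$, and hence $h(y)\le\frac12(4s+|y-x|)$ for all $y$. Wherever the step changes $h$, the new value is $\frac12(s+|y-x|)$. So $\Phi$ grows by at most
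\[
2^d\int_{\mathbb R^d}\Bigl((s+|y|)^{-d}-(4s+|y|)^{-d}\Bigr)\,dy .
\]
This integral converges because the integrand is bounded and decays like $|y|^{-d-1}$, and substituting $y=sy'$ shows that it does not depend on $s$. The steps are triggered by distinct bad cubes of $T(u,v)$, so in the end $\Phi=O(\log n+t)$.

On a cube of $T(u,v)$ with side $s$, the Lipschitz property gives $h<3s$ everywhere. Hence the cubes of $T(u,v)$ that contain a given point $y$ have distinct dyadic sides exceeding $h(y)/3$. Summing a geometric series,
\[
|T(u,v)|=\int_\torus\ \sum_{Q\in T(u,v),\ y\in Q}\frac{1}{\operatorname{vol}(Q)}\,dy\le\int_\torus2\Bigl(\frac{3}{h(y)}\Bigr)^{d}dy=2\cdot3^d\,\Phi .\qedhere
\]
\end{proof}

A large $T(u,v)$ must therefore contain a constant fraction of bad cubes. A union bound rules this out for all rooted subtrees at once, so it does not matter that $T(u,v)$ was built adaptively.

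\begin{lemma}\label{lem:peierls}
For every $\eps>0$ there is $p=p(\eps,d,b)>0$ such that, for any $(R,D,p)$-marking, whp every rooted subtree with $m\ge\log n$ cubes has fewer than $\eps m$ bad cubes.
\end{lemma}
\begin{proof}
If the domains of two cubes intersect, then their sides differ by a factor less than $b$, and the cubes are within distance $2R$ of each other. All sides are at least $R$, so each domain intersects at most $\Delta=\Delta(d,b)$ domains, itself included. Among any $j$ cubes we can thus greedily select at least $j/\Delta$ with disjoint domains. By (M3) their statuses are independent, so all $j$ cubes are bad with probability at most $p^{j/\Delta}$.

A rooted subtree is determined by listing, in breadth-first order, which of the $2^d$ children of each of its cubes it contains. So there are at most $2^{2^dm}$ rooted subtrees with $m$ cubes, and each has $2^m$ subsets. The lemma therefore fails with probability at most $\sum_{m\ge\log n}\bigl(2^{2^d+1}p^{\eps/\Delta}\bigr)^m$, which is $o(1)$ for small enough $p$.
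\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $p_0$ from Lemma~\ref{lem:peierls} with $\eps=1/(2A)$. By Lemma~\ref{lem:size}, whp every pair $u,v$ satisfies $|T(u,v)|<\log n$ or $|T(u,v)|\le A\log n+\frac12|T(u,v)|$. In both cases $|T(u,v)|=O(\log n)$, and Lemma~\ref{lem:project} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:high}
If $2<\tau\le3$ and $\lambda$ is large enough, then whp $G$ has diameter $O(\log n)$.
\end{corollary}
\begin{proof}
Let $R=s_0$ and call a cube good if it has a hub. Cells are cliques, so (M2) holds with $D=1$. By~\eqref{eq:void}, a cube is bad with probability at most $\exp(-c\lambda2^{-d/2})$, which is below $p_0$ for large $\lambda$. Now apply Proposition~\ref{prop:main}.
\end{proof}

\section{Upper bound: any density and \texorpdfstring{$\tau<3$}{tau < 3}.}\label{sec:any}

For $\tau<3$, the bound~\eqref{eq:void} tends to $0$ as $s$ grows, so we can make up for a small $\lambda$ by taking a large $R$. Base cubes are then no longer cliques, and (M2) needs an argument. The idea is that a long path of light vertices visits many cells, and one of them is likely to contain a hub of an intermediate scale $\sigma$.

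Let $k\ge1$ be an integer to be chosen below, and put
\[
\sigma=2^ks_0,\qquad R=2^{dk+1}\sigma .
\]
A vertex is \emph{light} if its reach is less than $\sigma$. Edges between light vertices are shorter than $\sigma$. For a base cube $Q$, let $H_Q$ be the graph induced by the light vertices in $Q^*$. The \emph{footprint} of a component of $H_Q$ is the union of the cells that it meets. The component is \emph{large} if it meets at least $2^{dk}$ cells, that is, if its footprint has volume at least $\sigma^d$.

\begin{definition}\label{def:good}
A cube of side greater than $R$ is good if it has a hub. A base cube $Q$ is good if it has a hub and, in addition, there is a $\sigma$-hub in every cube of side $\sigma$ in $Q^*$ and in the footprint of every large component of $H_Q$.
\end{definition}

Property (M1) and the condition on domains in (M3) are immediate. It remains to bound the probability of being bad and to check (M2).

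\begin{lemma}\label{lem:likely}
Let $\tau<3$. If $k$ is a large enough constant, then every cube of side at least $R$ is bad with probability at most $p_0$.
\end{lemma}
\begin{proof}
Let $q=\exp(-c\lambda\sigma^{d(3-\tau)/2})$. By~\eqref{eq:void}, a cube of side at least $R$ lacks a hub with probability at most $q$. For a base cube $Q$, condition on the light vertices. This fixes the footprints, and it does not affect the $\sigma$-hubs, which are not light. Footprints are pairwise disjoint because cells are cliques. So Definition~\ref{def:good} asks for a $\sigma$-hub in at most $2(3R/\sigma)^d$ regions, each of volume at least $\sigma^d$. By~\eqref{eq:void}, $Q$ is bad with probability at most $\bigl(1+2(3\cdot2^{dk+1})^d\bigr)q$. Since $\sigma\ge2^{k-1}$, this tends to $0$ as $k\to\infty$, uniformly in $n$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Property (M2) holds with $D=4M+3$, where $M=(3R/s_0)^d$ is the number of cells in $Q^*$.
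\end{lemma}
\begin{proof}
A shortest path in an induced subgraph has at most two vertices in each cell. Hence a connected induced subgraph that meets $j$ cells has diameter less than $2j$.

Let $Q$ be a good base cube. By Lemma~\ref{lem:hub}(c), hubs of equal or touching cubes of side $\sigma$ are equal or adjacent. By Lemma~\ref{lem:hub}(a), $z_Q$ is adjacent to a hub of the cube of side $\sigma$ containing it. So $z_Q$ and all $\sigma$-hubs in $Q^*$ are connected inside $Q^*$, and each of these hubs is within graph distance $2M$ of $z_Q$. It thus suffices to show that each vertex $x\in Q$ is within graph distance $2M+3$ of a $\sigma$-hub in $Q^*$, or lies in a component of $G$ of diameter at most $2M$.

If $x$ is not light, this follows from Lemma~\ref{lem:hub}(a). Otherwise let $K$ be its component in $H_Q$, which has diameter less than $2M$. We are done if $K$ is large, since then one of its vertices shares a cell with a $\sigma$-hub. We are also done if $K$ is a component of $G$.

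In the remaining case, $K$ is not large and there is an edge $x'y$ with $x'\in K$ and $y\notin K$. Some path in $K$ joins $x$ to $x'$ with fewer than $2^{dk+1}$ edges. If $y$ were light, we would get $|x-y|<2^{dk+1}\sigma=R$, hence $y\in Q^*$ and $y\in K$, a contradiction. So $\rho_y\ge\sigma$. By Lemma~\ref{lem:hub}(b), $y$ is within graph distance $2$ of a hub of the cube of side $\sigma$ containing $x'$. This hub is within graph distance $2M+3$ of $x$.
\end{proof}

\begin{corollary}\label{cor:any}
If $2<\tau<3$ and $\lambda>0$, then whp $G$ has diameter $O(\log n)$.
\end{corollary}
\begin{proof}
Fix $k$ as in Lemma~\ref{lem:likely}. By Lemmas~\ref{lem:likely} and~\ref{lem:absorb}, Definition~\ref{def:good} is an $(R,D,p_0)$-marking with $R$ and $D$ bounded in terms of $k$ and $d$. Now apply Proposition~\ref{prop:main}.
\end{proof}

\section{Lower bound.}\label{sec:lower}

As in~\cite{bllr}, we make polynomially many independent attempts to find a long isolated component of bounded weights. That paper folds the component into a small region along a Gray code. A straight row is enough, because the expected number of its neighbors is linear in its length.

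\begin{theorem}\label{thm:lower}
If $\tau>2$ and $\lambda>0$, then whp $G$ has diameter $\Omega(\log n)$.
\end{theorem}
\begin{proof}
Let $W$ have the weight distribution, and note that $\E[W]<\infty$. Fix $a\ge1$ with $\Prob[W\le a]>0$, and fix $\gamma$ with $1/(\tau-1)<\gamma<1$. The expected number of vertices of weight above $n^\gamma$ is $O(n^{1-\gamma(\tau-1)})$, so whp there are none.

Let $m=\lceil\delta\log n\rceil$, for a constant $\delta>0$ chosen below. A \emph{row} $S$ is a translate of $[0,\frac m2)\times[0,\frac12)^{d-1}$, divided into $m$ \emph{blocks} of side $\frac12$. Its \emph{core} is the set of vertices in $S$ of weight at most $a$. Its \emph{zone} is the set of position--weight pairs $(y,w)$ such that $w\le n^\gamma$ and $y$ is within distance $(aw)^{1/d}$ of $S$. The row \emph{succeeds} if every block contains a core vertex and the zone contains no vertices besides the core.

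Suppose that a row succeeds and no weight exceeds $n^\gamma$. Every neighbor of a core vertex lies in the zone, and hence in the core. Vertices in equal or consecutive blocks are adjacent. So the core is a component of $G$. Its edges have length at most $a^{2/d}$ and its end blocks are at distance $(m-2)/2$, so its diameter is at least $(m-2)/(2a^{2/d})=\Omega(\log n)$.

It remains to find a successful row. The points within distance $r\ge1$ of a block have volume at most $(3r)^d$, so the zone contains at most $3^da\lambda\,\E[W]\,m$ vertices in expectation. The $m+1$ requirements for success concern disjoint sets of position--weight pairs. A row therefore succeeds with probability at least
\[
\bigl(1-e^{-\lambda2^{-d}\Prob[W\le a]}\bigr)^m\,e^{-3^da\lambda\E[W]m}=e^{-Cm},
\]
where $C>0$ does not depend on $\delta$ or $n$. With $\delta=(1-\gamma)/(2C)$, this is $\Omega(n^{-(1-\gamma)/2})$. The positions in a zone span $O(n^{\gamma/d})$ in each coordinate, so we can place $\Omega(n^{1-\gamma})$ rows with disjoint zones. They succeed independently, and all of them fail with probability at most $\exp(-\Omega(n^{(1-\gamma)/2}))=o(1)$.
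\end{proof}

\section{Conclusion}

The upper bound in Theorem~\ref{thm:main} comes down to three facts. A Lipschitz choice of good cubes gives a projection that stretches edges by a constant, each bad cube adds a constant to the amortized size of its image, and large rooted subtrees contain few bad cubes. Benjert et al.~\cite{bllr} conjecture that the diameter remains logarithmic at positive temperature, and our argument does not settle this. There, a long edge may join two vertices of small reach, so the first case in the proof of Lemma~\ref{lem:project} fails.

\begin{thebibliography}{99}

\bibitem{bllr}
Z.~Benjert, K.~Lakis, J.~Lengler and R.~R.~Ravi.
The diameter of (threshold) geometric inhomogeneous random graphs.
In \emph{STACS 2026}, LIPIcs 364, article 11, 2026. arXiv:2510.12543.

\bibitem{bdd}
P.~Binev, W.~Dahmen and R.~DeVore.
Adaptive finite element methods with convergence rates.
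\emph{Numerische Mathematik}, 97:219--268, 2004.

\bibitem{bf}
T.~Bl\"asius and P.~Fischbeck.
On the external validity of average-case analyses of graph algorithms.
\emph{ACM Transactions on Algorithms}, 20(1), 2024.

\bibitem{bkl2}
K.~Bringmann, R.~Keusch and J.~Lengler.
Average distance in a general class of scale-free networks with underlying geometry.
arXiv:1602.05712.

\bibitem{bkl}
K.~Bringmann, R.~Keusch and J.~Lengler.
Geometric inhomogeneous random graphs.
\emph{Theoretical Computer Science}, 760:35--54, 2019.

\bibitem{ddghs}
N.~Dirr, P.~W.~Dondl, G.~R.~Grimmett, A.~E.~Holroyd and M.~Scheutzow.
Lipschitz percolation.
\emph{Electronic Communications in Probability}, 15:14--21, 2010.

\bibitem{fk}
T.~Friedrich and A.~Krohmer.
On the diameter of hyperbolic random graphs.
\emph{SIAM Journal on Discrete Mathematics}, 32(2):1314--1334, 2018.

\bibitem{km}
M.~Kiwi and D.~Mitsche.
A bound for the diameter of random hyperbolic graphs.
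In \emph{ANALCO 2015}. arXiv:1408.2947.

\bibitem{krioukov}
D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and M.~Bogu\~n\'a.
Hyperbolic geometry of complex networks.
\emph{Physical Review E}, 82:036106, 2010.

\bibitem{ms}
T.~M\"uller and M.~Staps.
The diameter of KPKVB random graphs.
\emph{Advances in Applied Probability}, 51(2):358--377, 2019.

\bibitem{peleg}
D.~Peleg.
\emph{Distributed Computing: A Locality-Sensitive Approach}.
SIAM, 2000.

\bibitem{ruppert}
J.~Ruppert.
A Delaunay refinement algorithm for quality 2-dimensional mesh generation.
\emph{Journal of Algorithms}, 18(3):548--585, 1995.

\bibitem{sheehy}
D.~R.~Sheehy.
New bounds on the size of optimal meshes.
\emph{Computer Graphics Forum}, 31(5):1627--1635, 2012.

\bibitem{timar}
\'A.~Tim\'ar.
Boundary-connectivity via graph theory.
\emph{Proceedings of the American Mathematical Society}, 141(2):475--480, 2013.

\end{thebibliography}

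\end{document}
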